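\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bV}{{\bf V}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf On the rigidity of orbifold elliptic genus}
\vskip 8mm

\noindent{\bf 0 \hspace{.1in} Introduction}.
\vspace{.1in}

Witten \cite{W} predicted that the elliptic genus of a spin manifold with a
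circle action is rigid, that is, constant as a character of the circle. This was
proved by Taubes and by Bott and Taubes \cite{BT}, and in the almost complex case
by Hirzebruch \cite{Hi} and Krichever \cite{Kr}. Liu \cite{Liu} treated the genus
twisted by an equivariant bundle $V$. If $p_1(V-TX)_{S^1}$ is $n$ times the square
of the generator of $H^2(BS^1)$, this genus is rigid for $n=0$ and zero for $n<0$.

Dong, Liu and Ma extended the orbifold elliptic genus of Borisov and Libgober
\cite{BL} to all almost complex orbifolds, and obtained an analogue of Liu's
theorem \cite[Theorem 3.1]{DLM}. They require a divisibility of $c_1$, and two
identities among weights, rotation numbers and Chern roots on the fixed set in
every twisted sector. They also proposed a genus for spin orbifolds and left its
rigidity open. Hattori \cite{Ha} noticed that their hypothesis on $c_1$ has to be
amended. For $V=TX$ he proved rigidity at level $N$ when $\det TX$ is the $N$-th
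power of a line bundle on the underlying space. He has a similar result for a
modified genus when $N$ is prime to the orders of the isotropy groups.

Here we remove the almost complex structure and replace the equivariant hypotheses
by a necessary and sufficient condition. Suppose that $V-TX$ is spin and that the
integral orbifold class $\hf p_1(V-TX)$ comes from the underlying space. This
assumption involves no group action, and its second half is empty for manifolds. We
attach phases to the twisted sectors so that, {\it for every circle action, the
genus is rigid if and only if it is an elliptic function of the equivariant
parameter} (Theorems \ref{phase} and \ref{main}). If also $p_1(V)=p_1(TX)$ in real
cohomology, then rigidity and vanishing follow from a condition on the weights
alone: the sum of their squares on $V-TX$ should be the same number $n\le0$ at all
fixed points. To our knowledge these statements are new even for manifolds.

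The criterion also applies to the genus of \cite{DLM} itself, and there the
divisibility of $c_1$ is needed only on orbifold spheres (Theorem \ref{complex}).
We then settle the spin problem of \cite{DLM}: with a canonical orientation of the
sectors, their genus is rigid on every compact spin orbifold (Theorem \ref{spin}).
One might hope that no topological assumption is needed at all. This is false. We
show by examples that the conditions on $c_1$, on $\hf p_1$ and on the real class
$p_1$ cannot be omitted.

The proof cancels each pole by localization on an auxiliary orbifold. This is the
transfer argument of \cite{BT}, written with translated theta functions as in Ando
\cite{A}. The use of phases on twisted sectors is due to Vafa \cite{Va}. Sharpe
\cite{Sh} interpreted them as holonomies, and Ando and French \cite{AF} related them
to trivializations of $c_2$ on global quotients. Wiemeler \cite{Wi} showed, for
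manifolds, that the spin condition matters only on spheres. The main new step is
that Chern--Simons theory gives one system of phases which matches the transfer at
all torsion points and for all actions.

Section 1 contains the notation and the localization formula. The phases are
constructed in Section 2, and the main theorem is proved in Section 3. Sections 4
and 5 treat almost complex orbifolds and spin orbifolds.

\section{\normalsize Localization formula for orbifolds}

In this section we describe the sectors on which we integrate, and recall two
integration formulas.

Let a compact connected Lie group $K$ act on the right on a closed manifold $P$,
with finite isotropy groups. Let $X=P/K$ be the quotient orbifold and $|X|$ its
underlying space. The integral orbifold cohomology of $X$ is $H^*_K(P,\bZ)$. Let
$\bT,\bV$ be oriented orthogonal representations of $K$ of dimensions $2l,2m$. We
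assume given an isomorphism $TX\simeq P\times_K\bT$, and put $V=P\times_K\bV$. By
taking frames, every compact oriented effective orbifold of even dimension, with an
oriented bundle of even rank which is proper in the sense of \cite{DLM}, has this
form. Unitary or spin frames are used when these structures are present.

A {\it circle action} is a left action of $S^1=\bR/\bZ$ on $P$ which commutes with
$K$ and preserves the above isomorphism. An action on $(X,V)$ preserving the given
structures yields one, after passing to a finite cover of the circle.

Write $e(x)=e^{2\pi ix}$. Let $H\subset K$ be a maximal torus, $\fh$ its Lie
algebra, $\Lambda\subset\fh$ the kernel of $\exp$, and $\cal W$ the Weyl group. Split
$\bT$ and $\bV$ into oriented planes, compatibly with their orientations, on which
$\exp\xi$ acts by $e(x_j(\xi))$ and $e(w_j(\xi))$ respectively. We assume that no
$x_j$ is zero, which holds for frame bundles. Put
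\begin{equation}\label{Q}
Q(\xi,\xi')=\sum_{j=1}^m w_j(\xi)w_j(\xi')-\sum_{j=1}^l x_j(\xi)x_j(\xi').
\end{equation}
This form is integral on $\Lambda$. Let $\cal R$ be the list consisting of
$x_1,\dots,x_l$ and the positive roots of $K$. The tangent bundle of $P/H$ is,
equivariantly, the sum of the complex line bundles attached to $\cal R$. Let
$\Omega$ be the $\fh$-valued Chern form of $P\to P/H$, and $\Omega_t$ its equivariant
extension with parameter $t$. The form $Q(\Omega,\Omega)$ represents the pull-back
of $p_1(V)-p_1(TX)$.

\begin{defn}
For $\alpha,\beta\in\bQ$ and $a,b\in\fh$, put
$$P^{\alpha,\beta}_{a,b}=\{p\in P:\ \alpha\cdot p=p\exp a,\ \ \beta\cdot p=p\exp b\},
\qquad Y^{\alpha,\beta}_{a,b}=P^{\alpha,\beta}_{a,b}/H.$$
We omit the superscripts when $\alpha=\beta=0$.
\end{defn}

The torus $S^1\times H$ has finitely many isotropy groups on $P$, and each meets $H$
in a finite group. So for given $\alpha,\beta$ only finitely many pairs $(a,b)$
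modulo $\Lambda^2$ occur. Each $Y^{\alpha,\beta}_{a,b}$ is a compact almost complex
orbifold with a circle action. Its tangent bundle is given by those $y\in\cal R$
with $y(a),y(b)\in\bZ$, and we denote their product by $E_{a,b}$. All integrals over
connected orbifolds include the factor one over the order of the generic isotropy
group.

We call $p\in P$ {\it fixed} if $t\cdot p=p\exp(tv)$ for some $v=v(p)\in\fh$ and all
$t$. Let $m_0>0$ annihilate all isotropy groups of $H$. Then $m_0v\in\Lambda$, so $v$
is constant on each component $C$ of the fixed set of $Y^{\alpha,\beta}_{a,b}$. On $C$
we have $\Omega_t=\Omega+tv$. Let $E_C$ be the product of those factors $y$ of
$E_{a,b}$ for which $y(v)=0$.

Let $\cal C$ be the set of fixed components of all the $Y_{a,b}$, with $(a,b)$ taken
modulo $\Lambda^2$. For a fixed point $p$,
\begin{equation}\label{shift}
p\in P^{\alpha,\beta}_{a,b}\iff p\in P_{a-\alpha v,\,b-\beta v}.
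\end{equation}
Hence, for given $\alpha,\beta$, the fixed components of all the
$Y^{\alpha,\beta}_{a,b}$ correspond bijectively to $\cal C$, and this correspondence
preserves $E_C$.

The localization formula for orbifolds \cite[\S2]{Me}, applied to each term of a
Taylor series, gives the following.

\begin{thm}\label{loc}
Let $Y$ be a component of $Y^{\alpha,\beta}_{a,b}$ and $\sigma$ a closed equivariant
$2$-form on $Y$. Let $\Theta$ be a meromorphic function on $\fh\otimes\bC$ such that
$E_{a,b}\Theta$ is holomorphic at $0$. Then for small $t\ne0$,
$$\int_Y e(\sigma(t))\,(E_{a,b}\Theta)(\Omega_t)
=\sum_{C\subset Y}\int_C e(\sigma(t))\,(E_C\Theta)(\Omega+tv),$$
and the left side is holomorphic at $t=0$.
\end{thm}

The index formulas of \cite{DLM} are integrals over the fixed set $\cal F$ of the
circle in the orbifold of {\it double sectors}
$\{(p,g,h): pg=ph=p,\ gh=hg\}/K$. We compare them with our integrals by the splitting
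principle.

\begin{lemma}\label{split}
Suppose that $\pi_1(K)$ is torsion free. For $C\in\cal C$ let $E'_C$ be the product of
the roots which occur in $E_C$. For every form $\omega$ on $\cal F$ with values in the
orientation bundle,
$$\int_{\cal F}\omega=\frac1{|{\cal W}|}\sum_{C\in\cal C}\int_C\omega\,E'_C(\Omega).$$
On the right the orientation bundle is trivialized by the $x_j$ which occur in $E_C$.
\end{lemma}

\pf Commuting elements $g,h$ of $K$ lie in a maximal torus \cite{Bo}. At a point of
$\cal F$ the circle acts through a one-parameter subgroup of their centralizer, so we
can choose the torus to contain this subgroup too. The fibre of
$\coprod C\to\cal F$ is the subset of $K/H$ fixed by $g$, $h$ and this subgroup. The
torus acts on it with $|{\cal W}|$ fixed points, so its Euler characteristic is
$|{\cal W}|$. The vertical Euler form is $E'_C(\Omega)$. Now integrate along the
fibres. \qed

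\section{\normalsize Phases on the twisted sectors}

In this section we construct the coefficients with which the sectors enter the genus.

\begin{defn}
A phase is a complex function $\ep(p,a,b)$, defined for $p\in P_{a,b}$ and locally
constant in $p$, such that for $\nu,\mu\in\Lambda$,
\begin{multline}\label{law}
\ep(p,a+\nu,b+\mu)\\
=(-1)^{Q(\nu,\nu)+Q(\nu,\mu)+Q(\mu,\mu)}
e\big(\hf Q(a,\mu)-\hf Q(\nu,b)\big)\,\ep(p,a,b).
\end{multline}
It is coherent for a circle action if, for all $\alpha,\beta\in\bQ$ and $a,b\in\fh$,
the number
\begin{equation}\label{J}
J(p)=\ep(p,a-\alpha v,b-\beta v)\,e\big(-\hf Q(v,\beta a-\alpha b)\big)
\end{equation}
is the same for all fixed points $p$ in one component of $P^{\alpha,\beta}_{a,b}$.
\end{defn}

For instance, if $\bV=\bT$ then $Q=0$ and $\ep=1$ is coherent.

A point $p\in P_{a,b}$ determines a map
$$\Sigma(p,a,b):\ T^2=\bR^2/\bZ^2\to P,\qquad (s_1,s_2)\mapsto p\exp(s_1a+s_2b).$$
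Let $p_r$, $0\le r\le1$, be a smooth path in $P^{\alpha,\beta}_{a,b}$ which is
stationary near its ends. It defines a map $\Psi:[0,1]\times T^2\to P$ by
\begin{equation}\label{Psi}
\Psi(r,s_1,s_2)=(-s_1\alpha-s_2\beta)\cdot p_r\exp(s_1a+s_2b).
\end{equation}
If $p_0,p_1$ are fixed and $v_i=v(p_i)$, then the ends of $\Psi$ are the tori
$\Sigma(p_i,a-\alpha v_i,b-\beta v_i)$.

We first use this homotopy to control a first Chern class. Let $c$ be the weight of a
character of $K$, with associated line bundle $L_c$. If $A$ is a $K$-connection on
$P$, then $d\,c(A)$ is a Chern form of $L_c$, up to sign. By an {\it orbifold sphere}
we mean a smooth map $[0,1]\times S^1\to P$ which sends each boundary circle into one
$K$-orbit. Let $\Pi$ be the group generated by the integrals of $d\,c(A)$ over all
orbifold spheres.

By Stokes' formula $\Pi$ is independent of $A$, and $\Pi=0$ if $c_1(L_c)=0$ in real
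cohomology. The holonomy of $L_c$ along a boundary circle is the action of an isotropy
element. Hence $\Pi\subset\bQ$, and
\begin{equation}\label{root}
\Pi\subset\tfrac NM\bZ\quad\mbox{if $L_c^M$ is the $N$-th power of a line bundle on $|X|$.}
\end{equation}

\begin{lemma}\label{sphere}
If $p_0,p_1$ are fixed points in one component of $P^{\alpha,\beta}_{a,b}$, then
$\beta c(v_1)-\beta c(v_0)\in\Pi$.
\end{lemma}

\pf The restriction of (\ref{Psi}) to $s_1=0$ is an orbifold sphere. The integral of
$d\,c(A)$ over it is $c(b-\beta v_1)-c(b-\beta v_0)$. \qed

Now suppose that the representation $\bV\oplus\bT$ lifts to the spin group. If
$V\oplus TX$ is spin, this can be arranged by passing to double covers of $K$ and $P$.
Then $Q(\nu,\nu)$ is even on $\Lambda$, and we have the class
$$\lambda=\hf p_1(V-TX):=\hf p_1(V\oplus TX)-\hf p_1(TX\oplus TX)\in H^4_K(P,\bZ).$$

\begin{thm}\label{phase}
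Assume that $\lambda$ lies in the image of $H^4(|X|,\bZ)$. Then there is a phase $\ep$
which is coherent for every circle action. It has modulus one, it is invariant under
the normalizer of $H$, and $\ep(p,0,0)=1$.
\end{thm}

\pf {\it Step 1: enlarging the group.} Choose a faithful representation $\bf U$ of $K$,
of dimension at least $3$, which lifts to the spin group. Then $K$ embeds in the simply
connected group
$$K'=\Spin(\bV\oplus\bT\oplus{\bf U})\times\Spin(\bT\oplus\bT\oplus{\bf U}).$$
Put $P'=P\times_KK'$, so that $P\subset P'$ and $X=P'/K'$. The class $\lambda$ is the
difference of the classes $\hf p_1$ of the two factors. Accordingly $Q$ extends to an
invariant form on the Lie algebra of $K'$. For a $K'$-connection $A$ on $P'$, the
Chern--Simons form of $\lambda$ is
$${\rm CS}(A)=\hf Q(A\wedge dA)+\tfrac16Q(A\wedge[A\wedge A]).$$
We use two standard formulas (cf.\ \cite{Fr}). For maps $u$ to $P'$ and $g$ to $K'$
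with the same domain, and for a second connection $A'$,
\begin{align}
(ug)^*{\rm CS}(A)&=u^*{\rm CS}(A)+g^*\chi+\hf\,dQ(u^*A\wedge dg\,g^{-1}),\label{gauge}\\
{\rm CS}(A')-{\rm CS}(A)&=\mbox{a basic form}+\hf\,dQ((A'-A)\wedge A).\label{change}
\end{align}
Here $\chi$ is a bi-invariant $3$-form on $K'$.

{\it Step 2: the periods of ${\rm CS}(A)$.} A differential character is a homomorphism
from smooth $3$-cycles to $\bR/\bZ$ whose values on boundaries are given by integrating
a $4$-form, its curvature. We recall three facts from \cite[\S\S1, 2]{CS}. Every
integral class of degree $4$ is the class of a character. A character whose class is
zero is given by integrating a $3$-form. Finally, a principal $K'$-bundle with
connection carries a character $\hat\lambda$ whose class is $\lambda$, whose curvature
is the Chern--Weil form, and whose pull-back to the total space is given by the
Chern--Simons form.

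The space $|X|$ is a compact polyhedron. So the hypothesis gives a map
$\phi:|X|\to B$ to an open subset of a Euclidean space, and a class
$\lambda_B\in H^4(B,\bZ)$, with $\lambda=\phi^*\lambda_B$. By approximation and
averaging we take $\phi$ to be a smooth $K'$-invariant map on $P'$. Let
$\hat\lambda_B$ be a character with class $\lambda_B$.

Let $E$ be a closed $5$-connected manifold on which $K'$ acts freely, and put
$Z=(P'\times E)/K'$. The bundle $P'\times E\to Z$ has the connection $A$. The character
$\hat\lambda-\phi^*\hat\lambda_B$ on $Z$ has class zero, so it is given by a $3$-form
$\eta$. The form $d\eta$ comes from a basic form on $P'$, and basic forms on $P'$
compute $H^i(Z,\bR)$ for $i\le4$. After adding an exact form, we may therefore assume
that $\eta$ itself comes from a basic form on $P'$. Restricting to
$P'\times\{{\rm point}\}$, we find that
\begin{equation}\label{period}
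\int_\zeta({\rm CS}(A)-\eta)-\hat\lambda_B(\phi_*\zeta)\ \in\ \bR/\bZ
\end{equation}
is zero for every smooth $3$-cycle $\zeta$ in $P'$.

{\it Step 3: an invariant of vertical cycles.} Call a smooth $2$-cycle vertical if it
is a sum of cycles each lying in one $K'$-orbit. Such a cycle is killed by $\phi_*$,
since a point has no nonzero singular $2$-cycle. Thus (\ref{period}) is defined
whenever $\partial\zeta$ is vertical, and by Step 2 it depends only on $\partial\zeta$.
As $\bR/\bZ$ is divisible, this function of $\partial\zeta$ extends to a homomorphism
$S$ from all vertical $2$-cycles to $\bR/\bZ$.

Let $\Psi:[0,1]\times T^2\to P'$ be smooth, with each end $\Psi_0,\Psi_1$ in one orbit.
Call $\Psi$ {\it thin} if it pulls back every basic $3$-form to zero and
$\phi\circ\Psi$ factors smoothly through $S^2$. A $3$-cycle in $S^2$ bounds, and $S^2$
has no nonzero $4$-form. So for thin $\Psi$ the terms with $\eta$ and $\hat\lambda_B$ in
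(\ref{period}) vanish, and
\begin{equation}\label{thin}
S(\Psi_1)-S(\Psi_0)=\int\Psi^*{\rm CS}(A)\pmod\bZ .
\end{equation}
By (\ref{change}) this holds for every connection $A$, because $A'-A$ vanishes on
orbits. We define
$$\ep(p,a,b)=e\big(S(\Sigma(p,a,b))\big).$$
No circle action has been used. Clearly $|\ep|=1$ and $\ep(p,0,0)=1$.

{\it Step 4: the transformation law.} Let $\nu\in\Lambda$. Since $K'$ is simply
connected, there is a smooth homotopy $g(r,s_1)$ from the constant loop $1$ to the loop
$\exp(s_1\nu)$. Put $u=\Sigma(p,a,b)$. The homotopy $ug$ lies in one orbit, so it is
thin. The first two terms on the right of (\ref{gauge}) vanish, since $u$ and $g$ each
depend on two variables. Also $u^*A=a\,ds_1+b\,ds_2$. Hence
$$S(\Sigma(p,a+\nu,b))-S(\Sigma(p,a,b))
=\hf\int_{T^2}Q(u^*A\wedge\nu\,ds_1)=-\hf Q(\nu,b).$$
In the same way, replacing $b$ by $b+\mu$ adds $\hf Q(a,\mu)$. As $Q$ is even, this
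proves (\ref{law}). If instead $g=g(r)$ is a path from $1$ to an element of the
normalizer of $H$, then the boundary terms vanish. This proves the invariance of $\ep$.

{\it Step 5: local constancy and coherence.} Consider the homotopy (\ref{Psi}), where
either $\alpha=\beta=0$ or $p_0,p_1$ are fixed. On $[0,1]\times\bR^2$ write $\Psi=ug$
with
$$u=(-s_1\alpha-s_2\beta)\cdot p_r,\qquad g=\exp(s_1a+s_2b).$$
The map $u$ has rank at most two, so $\Psi$ pulls back basic $3$-forms to zero. Let
$\gamma$ generate the cyclic group $\bZ\alpha+\bZ\beta$. Then
$\gamma\cdot p_r\in p_rH$, and $\phi\circ\Psi$ factors through the map
$(r,s)\mapsto\phi((s\gamma)\cdot p_r)$ on $[0,1]\times\bR/\bZ$. This map is constant
near each end, so it factors smoothly through $S^2$. Thus $\Psi$ is thin.

Take $A$ invariant under the circle, and let $v_r$ be its value on the generating
vector field at $p_r$. At fixed points this agrees with the previous notation. We have
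$$u^*A=A(\dot p_r)\,dr-v_r(\alpha\,ds_1+\beta\,ds_2),\qquad
dg\,g^{-1}=a\,ds_1+b\,ds_2 .$$
Again only the last term of (\ref{gauge}) survives, and the $2$-form in it descends to
$[0,1]\times T^2$. By (\ref{thin}) and Stokes' formula,
$$S(\Psi_1)-S(\Psi_0)=\hf Q(v_1-v_0,\beta a-\alpha b).$$
For $\alpha=\beta=0$ this says that $\ep$ is locally constant. For fixed $p_0,p_1$ it
says that $J(p_0)=J(p_1)$. \qed

\section{\normalsize Elliptic genus for oriented orbifolds}

In this section we define the genus attached to a phase and decide when it is rigid.

Fix $\tau$ with $\im\tau>0$ and put $q=e(\tau)$. The Jacobi theta function
$$\theta(x)=2q^{1/8}\sin(\pi x)\prod_{k\ge1}(1-q^k)(1-q^ke(x))(1-q^ke(-x))$$
satisfies $\theta(x+j+k\tau)=(-1)^{j+k}e(-kx-\hf k^2\tau)\theta(x)$ for $j,k\in\bZ$. The
other three Jacobi theta functions are $\theta_1(x)=\theta(x+\hf)$, $\theta_2$ and
$\theta_3$.

Let $z\in\bR$ and let $c$ be as in Section 2. Let $f$ be an entire function on
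$\fh\otimes\bC$ such that $\Theta=f/\prod_j\theta(x_j)$ satisfies, for
$\nu,\mu\in\Lambda$,
\begin{multline}\label{theta}
\Theta(\xi+\nu+\tau\mu)\\
=(-1)^{Q(\nu,\nu)+Q(\mu,\mu)}
e\big(-zc(\mu)-Q(\mu,\xi)-\hf\tau Q(\mu,\mu)\big)\Theta(\xi).
\end{multline}
If $\bV$ is complex, one can take $f=\prod\theta(w_j+z)$ and $c=\sum w_j$. With $z=0$ and
$c=0$, one can take $f=\prod\theta(w_j)$ for any $\bV$, and $f=\prod\theta_i(w_j)$ if
$\bV$ lifts to the spin group. Put
\begin{equation}\label{trans}
\Theta_{a,b}(\xi)=e\big(zc(b)+Q(b,\xi)+\hf Q(b,a+\tau b)\big)\,\Theta(\xi+a+\tau b).
\end{equation}
By (\ref{theta}), translating $(a,b)$ by $(\nu,\mu)$ multiplies $\Theta_{a,b}$ by the
inverse of the factor in (\ref{law}). So for any phase, $\ep(p,a,b)\Theta_{a,b}$ depends
only on $(a,b)$ modulo $\Lambda^2$. The function $E_{a,b}\Theta_{a,b}$ is holomorphic at
$0$.

\begin{defn}
The equivariant orbifold elliptic genus with phase $\ep$ is
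$$F(t)=\frac1{|{\cal W}|}\sum_{(a,b)\bmod\Lambda^2}
\int_{Y_{a,b}}\ep\,(E_{a,b}\Theta_{a,b})(\Omega_t).$$
It is rigid if it does not depend on $t$.
\end{defn}

For a manifold this is the usual twisted elliptic genus, up to a factor independent of
$t$. In Sections 4 and 5 we identify it with the indices considered in \cite{DLM}. For a
general phase we use only this definition, and we do not claim that $F$ is an index.

By Theorem \ref{loc},
\begin{equation}\label{fixed}
F(t)=\sum_{C\in\cal C}\int_CI_C(t),\qquad
I_C(t)=\frac{\ep}{|{\cal W}|}\,(E_C\Theta_{a,b})(\Omega+tv).
\end{equation}
Here $m_0a,m_0b,m_0v\in\Lambda$, so each $I_C$ is meromorphic on $\bC$ with poles in
$\bQ+\tau\bQ$.

We call $z$ {\it admissible} if it is irrational or $z\Pi\subset\bZ$. Put $z_0=z$ if $z$
is rational, and $z_0=0$ otherwise. To each $C\in\cal C$ we attach
$$n=Q(v,v),\qquad \kappa=(z-z_0)c(v),\qquad \rho=Q(v,\Omega)\in H^2(C,\bR).$$
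Thus $\kappa=0$ when $z$ is rational. These data do not involve the isotropy groups. If
$V_j,N_j$ are the parts of $V,TX$ of weight $j>0$ on the fixed set, then
$$n=\sum_j j^2(\dim_\bC V_j-\dim_\bC N_j),\qquad
\rho=\sum_j j\,\big(c_1(V_j)-c_1(N_j)\big).$$
Summing over the $C$ with given $(n,\kappa)$, we define
$$F^{(j)}_{n,\kappa}(t)=\sum_C\int_C\rho^jI_C(t),\qquad F_{n,\kappa}=F^{(0)}_{n,\kappa},$$
so that $F=\sum F_{n,\kappa}$.

\begin{thm}\label{main}
Consider any circle action. Let $\ep$ be a coherent phase and let $z$ be admissible.

i) The following are equivalent:

\quad(a) $F$ is rigid;

\quad(b) $F(t+k\tau)=F(t)$ for some integer $k\ge1$;

\quad(c) $F^{(j)}_{n,\kappa}=0$ whenever $(n,\kappa,j)\ne(0,0,0)$.

ii) Assume that $p_1(V)=p_1(TX)$ in $H^4(X,\bR)$, or that $\rho=0$ on every $C$. Then $F$
is rigid if and only if $F_{n,\kappa}=0$ for all $(n,\kappa)\neq(0,0)$.

iii) Under the assumption of ii), suppose that $F_{n',\kappa'}=0$ for all pairs
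$(n',\kappa')$ other than one pair $(n,\kappa)$. Then $F$ is entire. It is rigid if $n=0$,
and it is zero if $n<0$.
\end{thm}

Note that no equivariant characteristic class is assumed to vanish. Together with Theorem
\ref{phase} we obtain in particular the following.

\begin{cor}\label{string}
Let $V-TX$ be spin, with $\hf p_1(V-TX)=0$ in $H^4_K(P,\bZ)$. Let $z\in\bQ$ satisfy
$z\Pi\subset\bZ$, and use the phase of Theorem \ref{phase}. Suppose that a circle action
has the same value of $n$ at all fixed points. Then $F$ is rigid if $n=0$, and $F=0$ if
$n<0$.
\end{cor}

\noindent{\it Proof of Theorem \ref{main}}: Consider the polynomials in $\beta$
$$G_{n,\kappa}(t,\beta)=\sum_C\int_Ce(\beta\rho)I_C(t)
=\sum_j\frac{(2\pi i\beta)^j}{j!}F^{(j)}_{n,\kappa}(t).$$
By (\ref{trans}), $\Theta_{a,b}$ satisfies (\ref{theta}) with the extra factor
$e(Q(\nu,b)-Q(\mu,a))$. Choose an integer $k_0\ge1$ with $k_0v\in2m_0\Lambda$ and
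$k_0z_0c(v)\in\bZ$ for all $C$. Taking $\nu,\mu\in\bZ k_0v$, we get $F(t+k_0)=F(t)$ and
\begin{equation}\label{per}
F_{n,\kappa}(t+\beta\tau)
=e\big(-\beta\kappa-\beta nt-\hf\beta^2n\tau\big)\,G_{n,\kappa}(t,-\beta),
\qquad\beta\in k_0\bZ .
\end{equation}
The poles are controlled by the next lemma.

\begin{lemma}\label{poles}
Let $t_0=\alpha+\beta\tau$ with $\alpha,\beta\in\bQ$. Then
\begin{equation}\label{reg1}
\sum_{n,\kappa}e\big(\beta\kappa+\beta n(t-\hf t_0)\big)\,G_{n,\kappa}(t,\beta)
\end{equation}
is holomorphic at $t=t_0$. If $p_1(V)=p_1(TX)$ in $H^4(X,\bR)$, then so is
\begin{equation}\label{reg2}
\sum_{n,\kappa}e\big(\beta\kappa+\hf\beta nt\big)\,F_{n,\kappa}(t).
\end{equation}
\end{lemma}

\pf Let $(a,b)$ run through representatives modulo $\Lambda^2$, and let $Y$ run through
those components of $Y^{\alpha,\beta}_{a,b}$ which contain a fixed point. We have
$z_0\Pi\subset\bZ$. By coherence and Lemma \ref{sphere}, the number
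$J_Y=J(p)\,e(-\beta z_0c(v))$ is the same for all fixed points $p$ over $Y$. The function
\begin{equation}\label{aux}
\frac1{|{\cal W}|}\sum_YJ_Y\int_Y(E_{a,b}\Theta_{a,b})(\Omega_{t-t_0})
\end{equation}
is holomorphic at $t_0$. We compute it by Theorem \ref{loc}.

On a fixed component put $a_0=a-\alpha v$ and $b_0=b-\beta v$. Then
$a+\tau b=a_0+\tau b_0+t_0v$, and comparing the exponents in (\ref{trans}) gives
\begin{multline*}
\Theta_{a,b}(\xi)=e\big(\beta zc(v)+\hf Q(v,\beta a-\alpha b)
+\beta Q(v,\xi)+\hf\beta nt_0\big)\\
\times\Theta_{a_0,b_0}(\xi+t_0v).
\end{multline*}
Put $\xi=\Omega+(t-t_0)v$, so that $Q(v,\xi)=\rho+n(t-t_0)$. By (\ref{J}), this component
contributes
$$\int_Ce\big(\beta\kappa+\beta\rho+\beta n(t-\hf t_0)\big)\,I_C(t)$$
to (\ref{aux}). By (\ref{shift}) every $C\in\cal C$ occurs exactly once. So (\ref{aux})
equals (\ref{reg1}).

Now let $p_1(V)=p_1(TX)$. The equivariant class $Q(\Omega_t,\Omega_t)$ vanishes in the
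ordinary real cohomology of $P/H$. By the Gysin sequence it equals $t\sigma(t)$ for some
$\sigma\in H^2_{S^1}(P/H,\bR)$. Restriction to $C$ gives $\sigma(t)=2\rho+nt$. Insert the
factor $e(-\hf\beta\sigma(t-t_0))$ in the integrals (\ref{aux}). The sum is still
holomorphic at $t_0$, and the contribution of $C$ becomes
$e(\beta\kappa+\hf\beta nt)\int_CI_C(t)$. This gives (\ref{reg2}). \qed

We now prove i). Clearly (a) implies (b). If (c) holds, then (\ref{reg1}) equals $F(t)$
for every $t_0$, so $F$ is entire. By (\ref{per}) it is doubly periodic, hence constant.

Assume (b). We may take $k$ divisible by $k_0$. Fix $t\notin\bQ+\tau\bQ$, and for
$r\in\bZ$ put
$$U_n(r)=\sum_\kappa e(-rk\kappa)\,G_{n,\kappa}(t,-rk)-\delta_{n,0}F(t).$$
By (\ref{per}),
\begin{equation}\label{gauss}
\sum_ne\big(-rknt-\hf r^2k^2n\tau\big)\,U_n(r)=0 .
\end{equation}
All $\kappa$ lie in $(z-z_0)\bQ$, and on this group $\kappa\mapsto e(-k\kappa)$ is
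injective. A finite sum $\sum h_i(r)\zeta_i^r$, with polynomials $h_i$ and distinct
$\zeta_i$ of modulus one, tends to zero as $r\to\infty$ only if all $h_i$ vanish. To see
this, divide by the highest power of $r$ and take the mean square.

If some $U_n$ were nonzero, take the largest such $n$ and divide (\ref{gauss}) by its
exponential factor. The other terms then tend to zero, because $\im\tau>0$. So
$U_n(r)\to0$, a contradiction. Hence all $U_n$ vanish. It follows that
$G_{n,\kappa}(t,\cdot)=0$ for $(n,\kappa)\ne(0,0)$ and that $G_{0,0}(t,\cdot)$ is constant.
This is (c).

For iii), we have $F=F_{n,\kappa}$. Use (\ref{reg2}) if $p_1(V)=p_1(TX)$, and (\ref{reg1})
if $\rho=0$. In both cases the sum is $F$ times a nowhere vanishing entire function, so
$F$ is entire. By (\ref{per}), $G_{n,\kappa}(t,-\beta)$ is entire in $t$ for infinitely many
$\beta$. So its coefficients are entire, and they are bounded on the parallelogram spanned
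by $k_0$ and $k_0\tau$. Using (\ref{per}) again, we find constants $D,D'$ such that
$$|F(t)|\le D'(1+|\im t|)^D\exp\big(\pi n(\im t)^2/\im\tau\big),\qquad t\in\bC .$$
If $n\le0$, then $F$ is a polynomial by Liouville's theorem. Being periodic, it is
constant. If $n<0$, the estimate shows that the constant is zero.

Finally, ii) follows from i) and iii). \qed

{\bf Remark}: The assumption in ii) and iii) cannot be omitted. Let the circle rotate the
first factor of $X=S^2\times T^2$. Take $V=TS^2\otimes L$, where $L$ has degree $2$ on $T^2$,
and $f=\theta_1(w_1)$. Both $X$ and $V$ are spin, and $n=0$ on both fixed components. But
$F=4\theta_1'(t)/(\theta'(0)\theta(t))$, which has a pole at $t=\tau$.

\section{\normalsize Elliptic genus for almost complex orbifolds}

In this section we apply Theorem \ref{main} to the genus of Dong, Liu and Ma.

Let $X$ be almost complex and let $V=W$ be a complex bundle. We take $K=U(l)\times U(m)$,
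so that $\fh=\bR^{l+m}$ and $\Lambda=\bZ^{l+m}$. Put
$$f=\prod\theta(w_j+z),\qquad c=\sum w_j,\qquad \delta=\sum w_j-\sum x_j .$$
For $g\in H$ let $\log g$ be its logarithm in $[0,1)^{l+m}$. Call a pair
$(a,b)=(\log g,-\log h)$ {\it standard}, and let $\ep_0$ be the phase which equals $1$ on
standard pairs. Comparing coefficients, we see that the two identities assumed in
\cite[Theorem 3.1]{DLM} amount to the following conditions, on each $C\in\cal C$ with its
standard pair:
\begin{align}
&\delta(\xi)=Q(a,\xi)=Q(b,\xi)=0\qquad\mbox{for }\xi=a,\,b,\,v,\,\Omega;\label{D1}\\
&Q(\Omega,\Omega)=0,\qquad\rho=0,\qquad n\mbox{ is independent of }C.\label{D2}
\end{align}
Equations involving $\Omega$ are meant in $H^*(C,\bR)$. Both conditions hold when $W=TX$.

Let $F_\gamma(y,q,W)$, with $\gamma=e(t)$ and $y=e(z)$, be the equivariant genus of
\cite[\S3]{DLM}. It is a sum over the sectors of Lefschetz numbers of twisted Dirac
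operators, and a fractional power $y^r$ means $e(rz)$. The fixed point formula given there
uses only the equations for $\delta$ in (\ref{D1}). Combined with Lemma \ref{split}, it
says that up to a nonzero factor depending only on $\tau$, this genus is
$$\frac1{|{\cal W}|}\sum_{C\in\cal C}\int_C e(zc(b))\,E_C(\Omega)\,
\frac{\prod_j\theta\big(w_j(\Omega+tv+a+\tau b)+z\big)}
{\prod_j\theta\big(x_j(\Omega+tv+a+\tau b)\big)},$$
where the pairs $(a,b)$ are standard. (In \cite{DLM} the Chern roots are divided by
$2\pi i$. This does not affect the terms of top degree.) Under (\ref{D1}), the expression
is (\ref{fixed}) for the phase $\ep_0$.

\begin{thm}\label{complex}
Assume (\ref{D1}). Then all the conclusions of Theorem \ref{main} hold for
$F_\gamma(y,q,W)$ at every admissible $z$.

In particular, suppose that $n$ has the same value at all fixed points, and that either
$\rho=0$ or $p_1(W)=p_1(TX)$ in $H^4(X,\bR)$. Then for every $z\in\bC$ with
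$z\Pi\subset\bZ$:

i) $F_\gamma(y,q,W)$ does not depend on $\gamma$ if $n=0$;

ii) $F_\gamma(y,q,W)$ vanishes if $n<0$.
\end{thm}

\pf We show that $\ep_0$ is coherent. For a fixed point $p$, let $\Gamma_p\subset\fh$ be
the group generated by the $\log g$ with $pg=p$. By (\ref{D1}), $\delta$ vanishes on
$\Gamma_p+\bR v$, and $Q(\Gamma_p,\Gamma_p+\bR v)=0$. So (\ref{law}) gives
$\ep_0(p,a,b)=1$ for $a,b\in\Gamma_p$.

Every pair $(a,b)$ with $p\in P_{a,b}$ lies in $\Gamma_p^2+\Lambda^2$. The factor in
(\ref{law}) is unchanged when $SL_2(\bZ)$ acts on both $(a,b)$ and $(\nu,\mu)$. Hence
$\ep_0(p,\cdot,\cdot)$ is $SL_2(\bZ)$-invariant. So $J$ and $P^{\alpha,\beta}_{a,b}$ are
unchanged when $SL_2(\bZ)$ acts on both $(\alpha,\beta)$ and $(a,b)$, and we may assume
$\beta=0$.

Replacing $b$ by $b+\mu$ multiplies $J$ by $(-1)^{Q(\mu,\mu)}e(\hf Q(a,\mu))$, which does
not depend on $p$. So we may also assume $b=\log(\exp b)$. Then $b\in\Gamma_p$ for every
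fixed $p\in P^{\alpha,0}_{a,b}$. Write $a-\alpha v=a_0+\nu$ with $a_0\in\Gamma_p$ and
$\nu\in\Lambda$. We have
$$Q(\nu,\nu)\equiv\delta(\nu)=\delta(a)\pmod2,\qquad Q(\nu,b)=Q(a,b),\qquad Q(v,b)=0 .$$
Thus $J(p)=e(\hf\delta(a)-\hf Q(a,b))$, which does not depend on $p$.

Theorem \ref{main} now applies, and gives i) and ii) for rational $z$. If $z\notin\bQ$ and
$z\Pi\subset\bZ$, then $\Pi=0$. In that case i) and ii) hold for all rational $z$, and so
for all $z$, since the fixed point formula is entire in $z$. \qed

By (\ref{root}), this contains the theorem of \cite{DLM} with the amended hypothesis that
$\det W$ is the $N$-th power of a line bundle on $|X|$. It also contains the rigidity
theorems of \cite{Ha} for the unmodified genus. No root of $\det W$ is required here, and
(\ref{D2}) has been replaced by a condition which is necessary as well as sufficient.

\medskip
{\bf Remark}: Corollary \ref{string} dispenses with (\ref{D1}) too. It applies whenever $W$
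and $TX$ have the same $c_1$ and $c_2$ in $H^*_K(P,\bZ)$. For example, let $X$ be the
weighted projective plane ${\bf P}(1,4,4)$, let
$W={\cal O}(2)\oplus{\cal O}(2)\oplus{\cal O}(5)$, and let the circle act on the coordinates
with weights $0,1,-1$. Then $n=-2$ at all fixed points and $\Pi\subset\frac94\bZ$, so $F=0$
for $z\in\frac49\bZ$. Condition (\ref{D1}) fails: an isotropy element of order $4$ has
rotation numbers $0,\frac14$ on $TX$ and $\frac12,\frac12,\frac14$ on $W$.
\medskip

For $W=TX$ and $z\in\bZ$ the theta functions cancel and rigidity is trivial. We show that,
apart from this case, the range of $z$ cannot be enlarged.

\begin{thm}\label{sharp}
For every rational $r>0$ there is a compact complex orbifold with a circle action such
that, for $W=TX$, we have $\Pi\subset r\bZ$, and the genus is not rigid for any real $z$
with $z\notin\bZ$ and $rz\notin\bZ$.
\end{thm}

\pf Write $r=N/M$ with $N\ge2$. Let $X$ be the quotient of $\bC P^{N-1}$ by the group
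$(\bZ/M)^{N-1}$ of diagonal transformations whose entries are $M$-th roots of unity. The
bundle ${\cal O}(M)$ descends to $|X|$, and $(\det TX)^M={\cal O}(M)^N$. So
$\Pi\subset r\bZ$ by (\ref{root}).

Let $t$ multiply the $j$-th coordinate by $e(jt/M)$, for $0\le j<N$. Then
$$F(t)=\sum_{i=0}^{N-1}\prod_{j\ne i}\varphi((j-i)t),\qquad
\varphi(t)=\frac1M\sum_{a,b\in\frac1M\bZ/\bZ}e(zb)
\frac{\theta(\frac tM+a+\tau b+z)}{\theta(\frac tM+a+\tau b)}.$$
We have $\varphi(t+1)=\varphi(t)$ and $\varphi(t+\tau)=e(-z/M)\varphi(t)$. The poles of
$\varphi$ are simple and lie in $\bZ+\tau\bZ$, and the residue at $0$ is
$\theta(z)/\theta'(0)\neq0$. So $\varphi$ is a nonzero multiple of
$\theta(t+z/M)/\theta(t)$. At $t_0=\tau/(N-1)$ only the terms $i=0$ and $i=N-1$ are
singular. The sum of their residues is
$$\frac{\theta(z)\,e(-z/M)}{(N-1)\,\theta'(0)}\,\big(1-e(rz)\big)
\prod_{j=1}^{N-2}\varphi(jt_0),$$
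which is not zero. \qed

For rational $z$ these genera satisfy condition (b) of Theorem \ref{main}, so admissibility
is needed there. Since $c_1(TX)$ always vanishes on the unitary frame bundle, they also
confirm that divisibility in $H^2(P,\bZ)$, as stated in \cite{DLM}, is not sufficient.

\section{\normalsize Elliptic genus for spin orbifolds}

In this section $X$ is a compact spin orbifold of dimension $2l$, and $K=\Spin(2l)$. Thus
$\Lambda$ consists of the vectors in $\bZ^l$ with even sum. Let $X_i$ be the sectors of $X$,
that is, the components of $\{(p,h):ph=p\}/K$. We do not assume that they are spin.

The sectors have a canonical orientation, as for fixed sets in spin manifolds
(cf.\ \cite[\S10]{BT}). If $h=\exp(-b)$, then $\bT^h$ is the sum of the planes with
$x_j(b)\in\bZ$. We give it the product orientation multiplied by
\begin{equation}\label{orient}
(-1)^{\lceil x_1(b)\rceil+\dots+\lceil x_l(b)\rceil}.
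\end{equation}
This depends only on $b$ modulo $\Lambda$. It is unchanged by permuting the planes.
Reversing one plane changes it by $-1$: either $x_j(b)\in\bZ$ and the product orientation
changes, or $x_j(b)\notin\bZ$ and $\lceil-x_j(b)\rceil=1-\lceil x_j(b)\rceil$. An element of
$\cal W$ reverses an even number of planes. So the orientation is compatible with the
normalizer of $H$, and hence with conjugation in $K$. It therefore orients every $X_i$.

On $X_i$ let $N(r)\subset TX\otimes\bC$ be the subbundle on which $h$ acts by $e(r)$. Let
$d_s^{X_i}$ be the signature operator, graded so that its index density is
$\prod x\coth(x/2)$ in terms of Chern roots. The genus proposed in \cite[\S4]{DLM} is
$$F_{d_s,\gamma}(q)=\sum_i{\rm Ind}_\gamma\Big(d_s^{X_i}\otimes
\bigotimes_{r\in\bQ,\ r>0}\big(\Lambda_{q^r}N(-r)\otimes{\rm Sym}_{q^r}N(-r)\big)\Big),$$
where $\Lambda_s$ and ${\rm Sym}_s$ are the total exterior and symmetric powers. The
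orientations are not specified there. We use (\ref{orient}).

\begin{thm}\label{spin}
For every circle action on a compact spin orbifold, $F_{d_s,\gamma}(q)$ does not depend on
$\gamma$.
\end{thm}

\pf Put
$$\psi(x)=-i\,\frac{\theta_1(x)}{\theta(x)}
=\frac{1+e(-x)}{1-e(-x)}\prod_{k\ge1}
\frac{(1+q^ke(x))(1+q^ke(-x))}{(1-q^ke(x))(1-q^ke(-x))}.$$
Then $\psi(x+1)=\psi(x)$ and $\psi(x+\tau)=-\psi(x)$.

For generic $\gamma=e(t)$, the equivariant index theorem for orbifolds \cite{Ve} expresses
$F_{d_s,\gamma}$ as the integral over $\cal F$ of the densities of the twisted $G$-signature
formula \cite[\S6]{AS}. We pull the density back to $C\in\cal C$, with $g=\exp a$ and
$h=\exp(-b)$. Write $\xi_j=x_j(\Omega+tv+a)$ and $b_j=x_j(b)$, with the Chern roots
normalized as in Section 4. For the product orientation of $\bT^h$, the density is the
Euler form of $\cal F$ times one factor for each plane.

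If $b_j\in\bZ$, the signature operator contributes $(1+e(-\xi_j))/(1-e(-\xi_j))$. Together
with the twisting bundle this gives $\psi(\xi_j)$. If $b_j\notin\bZ$, only the twisting
bundle contributes, and it gives
$$\prod_{r>0,\ r\equiv b_j}\frac{1+q^re(\xi_j)}{1-q^re(\xi_j)}
\prod_{r>0,\ r\equiv-b_j}\frac{1+q^re(-\xi_j)}{1-q^re(-\xi_j)},$$
with congruences modulo $\bZ$. In both cases the factor is
$$\psi\big(\xi_j+\tau(b_j-\lceil b_j\rceil)\big)=(-1)^{\lceil b_j\rceil}\psi(\xi_j+\tau b_j).$$
These signs cancel against (\ref{orient}). By Lemma \ref{split} we get
$F_{d_s,\gamma}=(-i)^lF(t)$, where $\bV=\bT$, $f=\prod\theta_1(x_j)$ and $\ep=1$.

The vectors of $\Lambda$ have even sum, so (\ref{theta}) holds with $Q=0$, $c=0$ and $z=0$.
The phase $1$ is coherent, and $n$, $\kappa$, $\rho$ all vanish. Theorem \ref{main} shows
that $F$ is constant. \qed

Next suppose that $\hf p_1(TX)=0$ in $H^4_K(P,\bZ)$. With $V=0$, $f=1$ and the phase of
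Theorem \ref{phase}, we call $F$ the orbifold Witten genus.

\begin{thm}\label{witten}
Let $X$ be connected and spin, with $\hf p_1(TX)=0$ and a nontrivial circle action. If the
sum of the squares of the weights is the same at all fixed points, then the orbifold Witten
genus vanishes. This is the case if the fixed set is connected, or if the action extends to
$SU(2)$.
\end{thm}

\pf If there is no fixed point, use (\ref{fixed}). Otherwise $n=-\sum x_j(v)^2$ is a negative
constant, and Corollary \ref{string} applies. For an $SU(2)$-action, the real equivariant
class $p_1(TX)$ restricts to zero on $X$. Since $BSU(2)$ is $3$-connected, this class comes
from $H^4(BSU(2),\bR)$. Restricting it to the fixed points of the circle shows that $n$ is
constant. \qed

For manifolds, the case of $SU(2)$ and this last argument are known (cf.\ \cite{Liu},
\cite{De}).

\medskip
{\bf Remark}: It is not enough to assume that $\hf p_1(V-TX)$ is torsion, even if
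$p_1(V-TX)_{S^1}=0$ in real cohomology. Let $\bZ/2$ act linearly on $S^4$ with fixed set
$S^2$, and let $\ell$ be its real sign representation. Put
$$X=\bC P^2\times\big(S^4/(\bZ/2)\big),\qquad V=(T\bC P^2\otimes\ell)\oplus TS^4,\qquad
f=\prod\theta(w_j).$$
Let the circle act on $\bC P^2$ with weights $0,1,2$. Then $w_2(V)=w_2(TX)$, and $V$ and $TX$
have the same real equivariant Pontrjagin classes.

The untwisted double sector contributes a constant. The other three are copies of
$\bC P^2\times S^2$. They contribute nonzero multiples of
$$2\varphi_i(t)\varphi_i(2t)-\varphi_i(t)^2,\qquad\varphi_i=\theta_i/\theta,\quad i=1,2,3.$$
Under translation by $\bZ+\tau\bZ$ the functions $\varphi_i^2$ are invariant, while the
products $\varphi_i(t)\varphi_i(2t)$ transform by three distinct nontrivial characters. So no
linear combination in which a twisted sector has nonzero coefficient is rigid, although every
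such combination is elliptic.

\begin{thebibliography}{DLM}

\bibitem[A]{A} M. Ando, The sigma orientation for analytic circle-equivariant elliptic
cohomology, {\it Geom. Topol.} 7 (2003), 91--153.

\bibitem[AF]{AF} M. Ando and C. French, Discrete torsion for the supersingular orbifold
sigma genus, arXiv:math/0308068.

\bibitem[AS]{AS} M. Atiyah and I. Singer, The index of elliptic operators III,
{\it Ann. of Math.} 87 (1968), 546--604.

\bibitem[Bo]{Bo} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts
connexes, {\it T\^ohoku Math. J.} 13 (1961), 216--240.

\bibitem[BL]{BL} L. Borisov and A. Libgober, Elliptic genera of singular varieties,
{\it Duke Math. J.} 116 (2003), 319--351.

\bibitem[BT]{BT} R. Bott and C. Taubes, On the rigidity theorems of Witten,
{\it J. Amer. Math. Soc.} 2 (1989), 137--186.

\bibitem[CS]{CS} J. Cheeger and J. Simons, Differential characters and geometric invariants,
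Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[De]{De} A. Dessai, Spin$^c$-manifolds with Pin(2)-action, {\it Math. Ann.} 315
(1999), 511--528.

\bibitem[DLM]{DLM} C. Dong, K. Liu and X. Ma, On orbifold elliptic genus,
{\it Contemp. Math.} 310 (2002). Numbering follows arXiv:math/0109005.

\bibitem[Fr]{Fr} D. Freed, Classical Chern--Simons theory, 1, {\it Adv. Math.} 113 (1995),
237--303.

\bibitem[Ha]{Ha} A. Hattori, Orbifold elliptic genera and rigidity,
{\it J. Math. Soc. Japan} 58 (2006), no.~2; arXiv:math/0501391.

\bibitem[Hi]{Hi} F. Hirzebruch, Elliptic genera of level $N$ for complex manifolds, in
{\it Differential Geometrical Methods in Theoretical Physics}, Kluwer, 1988, 37--63.

\bibitem[Kr]{Kr} I. Krichever, Generalized elliptic genera and Baker--Akhiezer functions,
{\it Math. Notes} 47 (1990), 132--142.

\bibitem[Liu]{Liu} K. Liu, On modular invariance and rigidity theorems,
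{\it J. Differential Geom.} 41 (1995), 343--396.

\bibitem[Me]{Me} E. Meinrenken, Symplectic surgery and the Spin$^c$-Dirac operator,
{\it Adv. Math.} 134 (1998), 240--277.

\bibitem[Sh]{Sh} E. Sharpe, Discrete torsion and gerbes I, arXiv:hep-th/9909108.

\bibitem[Va]{Va} C. Vafa, Modular invariance and discrete torsion on orbifolds,
{\it Nuclear Phys. B} 273 (1986), 592--606.

\bibitem[Ve]{Ve} M. Vergne, Equivariant index formulas for orbifolds, {\it Duke Math. J.} 82
(1996), 637--652.

\bibitem[Wi]{Wi} M. Wiemeler, Rigidity of elliptic genera for nonspin manifolds,
{\it Algebr. Geom. Topol.} 25 (2025), 2083--2097.

\bibitem[W]{W} E. Witten, The index of the Dirac operator in loop space, Lecture Notes in
Math. 1326, Springer, 1988, 161--181.

\end{thebibliography}

\end{document}
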